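\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[textwidth=150mm,textheight=220mm,centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\Fock}{\mathcal F^2}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmd}{\,\mathrm d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Critical Density for Multi-window STFT Phase Retrieval}
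\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Phase retrieval; short-time Fourier transform; Hermite windows; Fock space; Beurling density}
\subjclass[2020]{94A20, 42C15, 30H20}

\begin{document}

\begin{abstract}
We consider STFT phase retrieval on $L^2(\bbR)$ with windows in the span of the Hermite functions $h_0,\dots,h_n$, whose coefficient vectors do phase retrieval in $\bbC^{n+1}$. For every $n\ge1$ we prove that the smallest density of a separated sampling set giving uniqueness is exactly $4/(2n+1)$. Every separated set of smaller upper density fails, and almost every small perturbation of a separated set of larger lower density succeeds. For $n=1$ this lowers the density $2$ obtained by Sun and Zhou to the optimal value $4/3$, which no lattice attains. For the single Gaussian window we obtain a separated uniqueness set of density $4$.
\end{abstract}

\maketitle

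\section{Introduction and Main Results}\label{sec:intro}

In many imaging and signal processing problems only the intensity of a transform can be recorded, and the phase has to be inferred. We study this question for the short-time Fourier transform (STFT)
\[
V_gf(x,\omega)=\int_\bbR f(t)\overline{g(t-x)}e^{-2\pi it\omega}\rmd t,\qquad f,g\in L^2(\bbR).
\]
For two elements of a complex vector space, $f\sim h$ means that $f=\tau h$ for some $\tau$ in the unit circle $\bbT$. Magnitudes can determine a signal only up to this relation.

Let $h_0,h_1,\dots$ be the normalized Hermite functions, with $h_0(t)=2^{1/4}e^{-\pi t^2}$. Fix $n\ge0$ and put $g_p=\sum_{k=0}^np_kh_k$ for $p\in\bbC^{n+1}$. Throughout, $\mathcal P\subset\bbC^{n+1}$ is a family that does phase retrieval in $\bbC^{n+1}$: the numbers $|\langle u,p\rangle|$, $p\in\mathcal P$, determine each $u\in\bbC^{n+1}$ up to $\sim$. We say that $\Lambda\subset\bbR^2=\bbC$ \emph{does phase retrieval} if, for all $f,h\in L^2(\bbR)$,
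\[
\bigl(|V_{g_p}f(\lambda)|=|V_{g_p}h(\lambda)|\ \text{ for all }p\in\mathcal P,\ \lambda\in\Lambda\bigr)\implies f\sim h.
\]
This property depends on $n$ but not on the choice of $\mathcal P$.

A set is \emph{separated} if the distances between its points are bounded away from zero. With $I_r$ ranging over all axis-parallel squares of side $r$, the Beurling densities are
\[
D^-(\Lambda)=\liminf_{r\to\infty}\inf_{I_r}\frac{\#(\Lambda\cap I_r)}{r^2},\qquad
D^+(\Lambda)=\limsup_{r\to\infty}\sup_{I_r}\frac{\#(\Lambda\cap I_r)}{r^2}.
\]
We write $D(\Lambda)$ when they agree.

For $n=1$, Grohs, Liehr and Rathmair \cite{GLRmulti} proved that lattices of density at least $4$ do phase retrieval. Sun and Zhou \cite{SZ} improved this to lattices of density at least $2$ and to separated sets with $D^-(\Lambda)>2$. They also showed that rectangular lattices of density less than $2$ fail.

For $n=0$, no lattice does phase retrieval \cite{GL}. Non-separated sets of any density greater than $12$ were obtained in \cite{GLRliou} by perturbing three copies of a lattice. De Dios Pont, Greilhuber, Liehr and Taylor \cite{DGLT} recently constructed separated sets, with separation $10^{-7}$, in a setting that also covers other windows and higher dimensions.

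These results leave open how sparse a sampling set can be. We show that the answer is given by
\[
D_n=\frac{4}{2n+1}.
\]

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] For every $n\ge0$, there is a separated set $\Lambda$ with $D(\Lambda)=D_n$ that does phase retrieval.
\item[(ii)] For every $n\ge1$, no separated set with $D^+(\Lambda)<D_n$ does phase retrieval.
\end{enumerate}
\end{theorem}

In particular, the optimal density in the setting of \cite{GLRmulti,SZ} is $4/3$. Above the critical density, uniqueness is typical.

\begin{theorem}\label{thm:random}
Let $n\ge0$ and let $\Lambda$ be separated with $D^-(\Lambda)>D_n$. Let $0<\delta_\lambda\le1$ satisfy $\log(1/\delta_\lambda)=o(|\lambda|^2)$. Choose points $z_\lambda$, $\lambda\in\Lambda$, independently and uniformly in the discs $|z-\lambda|<\delta_\lambda$. Then $\{z_\lambda\}$ does phase retrieval almost surely.
\end{theorem}

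The set $\{z_\lambda\}$ is separated when $\sup\delta_\lambda$ is small. For $n=0$, a single perturbed lattice of density greater than $4$ therefore suffices for Gabor phase retrieval.

Our last result concerns unperturbed lattices. It extends the sharpness statement of \cite{SZ} and shows that a lattice is never optimal.

\begin{theorem}\label{thm:lattice}
Let $n=1$ and $\Lambda=v+c(\bbZ+\tau\bbZ)$, where $v,c\in\bbC$, $c\ne0$ and $\im\tau>0$.
\begin{enumerate}
\item[(i)] If $D(\Lambda)<3/2$, then $\Lambda$ does not do phase retrieval.
\item[(ii)] For a dense set of $\tau$, which contains the line $\re\tau=1/2$ and hence the hexagonal lattice, $\Lambda$ does phase retrieval if and only if $D(\Lambda)\ge2$.
\end{enumerate}
\end{theorem}

Two cases are not settled here. We do not prove Theorem~\ref{thm:main}(ii) for $n=0$, although the constant in Theorem~\ref{thm:random} is sharp for $n=0$ as well (Remark~\ref{rem:zero}). We also do not decide whether some lattice with $3/2\le D(\Lambda)<2$ does phase retrieval for $n=1$.

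The value $D_n$ is suggested by a count of parameters. A pair of signals has four real degrees of freedom per unit area, and each sampling point imposes $2n+1$ real conditions. In finite dimensions such a count leads to the bound $4d-4$ for generic frames in $\bbC^d$ \cite{BCE,CEHV}.

As in \cite{GLRmulti,SZ}, we prove uniqueness by counting zeros of a Wronskian. The new point is that generic sampling points force $n+\frac12$ zeros each, although only $n$ are visible at the point itself. Random perturbations were used for this problem in \cite{GLRliou}. Polynomial approximation and sampling on a sequence of annuli appear in \cite{DGLT}. Our volume estimate follows the approach of Yomdin's quantitative Sard theory \cite{YC}. For nonuniqueness we construct meromorphic functions with few poles and real critical values at prescribed points.

Section~\ref{sec:prelim} translates the problem to Fock space. Theorems~\ref{thm:random} and~\ref{thm:main}(i) are proved in Section~\ref{sec:unique}, Theorem~\ref{thm:main}(ii) in Section~\ref{sec:sharp}, and Theorem~\ref{thm:lattice} in Section~\ref{sec:lattice}.

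\section{Preliminaries and notations}\label{sec:prelim}

We write $\bbD_r(w)$ for the open disc with center $w$ and radius $r$, and $\bbD_r=\bbD_r(0)$. Lebesgue measure is denoted by $|\cdot|$, and $m$-dimensional Hausdorff measure by $\mathcal H^m$. Zeros and poles are counted with multiplicity.

\subsection{Fock spaces and aligned pairs}
The Fock space $\Fock_\alpha$ consists of the entire functions with $\int|F|^2e^{-\alpha|z|^2}<\infty$. With the usual normalization, $|F(z)|\le\|F\|e^{\alpha|z|^2/2}$. The Bargmann transform $f\mapsto F$ is unitary from $L^2(\bbR)$ onto $\Fock_\pi$, and
\begin{equation}\label{eq:hermite}
e^{-i\pi xy+\pi|z|^2/2}\,V_{h_k}f(\bar z)=\frac1{\sqrt{\pi^kk!}}\sum_{j=0}^k\binom kj(-\pi\bar z)^{k-j}F^{(j)}(z),\qquad z=x+iy;
\end{equation}
see \cite{Gro,GrLy}. Put $j_zF=(F(z),F'(z),\dots,F^{(n)}(z))$.

\begin{definition}
A pair $(A,B)$ of entire functions is \emph{aligned} at $z$ if $j_zA$ and $j_zB$ are linearly dependent over $\bbR$. Its Wronskian is $W=A'B-AB'$.
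\end{definition}

For $n=0$, a version of the next lemma appears in \cite{CLS}.

\begin{lemma}\label{lem:criterion}
A set $\Lambda$ fails to do phase retrieval if and only if some pair $A,B\in\Fock_\pi$, linearly independent over $\bbR$, is aligned at every point of $\Lambda$.
\end{lemma}

\begin{proof}
The system \eqref{eq:hermite} is triangular. Hence two signals with Bargmann transforms $F,H$ have the same measurements at $\bar z$ if and only if $j_zF\sim j_zH$. Write $F=A+iB$ and $H=A-iB$. In any complex vector space, $x+iy=e^{2i\theta}(x-iy)$ is equivalent to $x\sin\theta=y\cos\theta$. So $j_zF\sim j_zH$ means that $(A,B)$ is aligned at $z$, and $F\sim H$ means that $A,B$ are dependent over $\bbR$. Replacing $A,B$ by $\overline{A(\bar z)},\overline{B(\bar z)}$ removes the conjugation.
\end{proof}

\begin{lemma}\label{lem:order}
If $(A,B)$ is aligned at $z$, then $W$ vanishes at $z$ to order at least $n$. If $A(z)=B(z)=0$, the order is at least $n+1$. Otherwise $(A/B)(z)\in\bbR\cup\{\infty\}$.
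\end{lemma}

\begin{proof}
After an invertible real linear change of the pair, $A$ vanishes at $z$ to order at least $n+1$. Such a change multiplies $W$ by a constant and acts on $A/B$ by a real M\"obius map. All three claims follow.
\end{proof}

\subsection{Zero sets}
Seip and Wallst\'en \cite{SW} proved that a separated set with $D^+<\alpha/\pi$ is interpolating for $\Fock_\alpha$. Adjoining one more point, we see that some nonzero function in $\Fock_\alpha$ vanishes on such a set.

\begin{lemma}\label{lem:zeros}
If $\mathcal Z$ is a multiset with $D^+(\mathcal Z)<1$, then for some $\alpha<\pi$ there is a nonzero entire function $B$ that vanishes on $\mathcal Z$ and satisfies $|B(z)|\le Ce^{\alpha|z|^2/2}$.
\end{lemma}

\begin{proof}
Choose $T$ and an integer $k<T^2$ such that each square of the grid $T\bbZ^2$ contains at most $k$ points of $\mathcal Z$. Using the parities of the rows and columns, split $\mathcal Z$ into $4k$ separated sets with $D^+\le1/(4T^2)$. Each is contained in the zero set of a nonzero function in $\Fock_{\alpha/(4k)}$, where $\pi k/T^2<\alpha<\pi$. Multiply these functions.
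\end{proof}

\subsection{Algebraic sets}
We use the standard properties of semialgebraic sets and maps \cite{BCR}, together with the following theorem of Basu and Lerario \cite[Theorem~1.1]{BL}.

\begin{proposition}\label{prop:tube}
Let $V\subset\bbR^K$ have dimension at most $m$ and be defined by polynomial equations of degree at most $\delta$. Suppose that $0<\eta\le\sigma/((4\delta+1)m)$. In any ball of radius $\sigma$, the proportion of points within distance $\eta$ of $V$ is at most $4e(4K\delta\eta/\sigma)^{K-m}$.
\end{proposition}

\section{Zeros of Wronskians and uniqueness}\label{sec:unique}

We first show that a projection of an algebraic set has a section of controlled volume. Let $\pr:\bbR^m\times\bbR^{K-m}\to\bbR^m$ be the coordinate projection, where $0<m<K$.

\begin{lemma}\label{lem:section}
Let $Z\subset\bbR^K$ be defined by polynomial equations of degree at most $\delta$ and lie in a ball of radius $\sigma\ge1$. Then there are an open semialgebraic set $U\subset\pr(Z)$ with $|\pr(Z)\setminus U|=0$ and a real-analytic semialgebraic map $s:U\to Z$ such that $\pr\circ s=\mathrm{id}$ and
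\[
\mathcal H^m(s(U))\le4e(8K\delta\sigma)^K.
\]
\end{lemma}

\begin{proof}
Let $P(y,x)$ be the sum of the squares of the defining polynomials. For $b\in\bbR^{K-m}$ and $t\in\mathbb N$, put
\[
V_t=\{(y,x):x+\tfrac t2\nabla_xP(y,x)=b\}.
\]
By Sard's theorem, for almost every $b$ all the sets $V_t$ have dimension at most $m$. For each $y\in\pr(Z)$, almost every $b$ has a unique nearest point $x(y)$ in the fiber $Z_y$. By Fubini's theorem we may fix $b$ so that the first property holds and the second holds for almost every $y$. The map $s(y)=(y,x(y))$ is semialgebraic, hence real-analytic on an open semialgebraic set $U$ of full measure in $\pr(Z)$.

For $y\in U$, let $x_t$ minimize $|x-b|^2+tP(y,x)$. Then $(y,x_t)\in V_t$ and
\[
|x_t-b|^2+tP(y,x_t)\le|x(y)-b|^2,
\]
so $x_t\to x(y)$. Thus each point of the open $\eta$-neighborhood of $s(U)$ is within distance $\eta$ of $V_t$ for all large $t$. Let $v_j$ be the volume of the unit ball of $\bbR^j$. By Fatou's lemma and Proposition~\ref{prop:tube}, with degree $2\delta$ and radius $2\sigma$, this neighborhood has volume at most
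\[
4e\,v_K(2\sigma)^m(8K\delta\eta)^{K-m}
\]
for small $\eta$. Divide by $v_{K-m}\eta^{K-m}$ and let $\eta\to0$. The volume of a smooth submanifold is at most its lower Minkowski content, and $v_K\le2^mv_{K-m}$. The bound follows.
\end{proof}

The next proposition is the main step toward uniqueness.

\begin{proposition}\label{prop:finite}
Fix $n\ge0$, $0<\eps<1/2$ and $d_0\in\mathbb N$. Let $E_N$ be the set of $(z_1,\dots,z_N)\in\bbD_{1-\eps}^N$ for which there is a pair of polynomials of degree at most $d_0N$, aligned at every $z_i$, whose Wronskian is nonzero and has at most $(n+\frac12-\eps)N$ zeros in $\bbD_1$. Then $|E_N|\le e^{-cN^2}$ for some $c>0$ and all large $N$.
\end{proposition}

\begin{proof}
Constants depend only on $n,\eps,d_0$. Put $d=d_0N$.

\medskip\noindent\textbf{Step 1: An algebraic description.}
Scale the pair $(A,B)$ by a positive number so that its coefficient vector has length one. Write
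\[
W=c_W\prod_{j\le m}(z-\alpha_j)\prod_{m<j\le2d}(1-\alpha_jz),\qquad
B=c_B\prod_{j\le m'}(z-\beta_j)\prod_{m'<j\le d}(1-\beta_jz),
\]
where $|\alpha_j|,|\beta_j|\le1$ and $m\le(n+\frac12-\eps)N$. By Jensen's formula, $|c_W|\le\max_\bbT|W|\le N^3$, and similarly $|c_B|\le N^3$.

Fix $m,m'$ and $0<\gamma<1$. Consider all tuples consisting of the $z_i$, the coefficients of $A$ and $B$, and $c_W,c_B,\alpha_j,\beta_j$, which satisfy these relations, the alignment conditions, $|z_i|\le1-\eps$ and $|c_W|\ge\gamma$. Alignment is the vanishing of $2\times2$ minors, and an inequality $g\ge0$ can be written as $g=x^2$ with a new variable $x$. We obtain a real algebraic set $Z$ in $O(N)$ variables, defined in degree $O(N)$ and contained in a ball of radius $N^4$.

Let $\pr$ be the projection onto $y=(z_1,\dots,z_N)$. There are $O(N^2)$ choices of $m,m'$, and $\pr(Z)$ increases as $\gamma\downarrow0$. It therefore suffices to prove $|\pr(Z)|\le e^{-cN^2}$ uniformly in $m,m',\gamma$.

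Lemma~\ref{lem:section} gives a section $s:U\to Z$ with $\mathcal H^{2N}(s(U))\le e^{O(N\log N)}$. After removing a null set from $U$, the $z_i$ are distinct and the following data are locally constant: the coincidences among the $z_i$ and $\alpha_j$, the set of $j$ with $|\alpha_j|<1$, and the orders of $A,B,W$ at the points $z_i,\alpha_j$. We shall show that the Jacobian of $s$ is at least $e^{cN^2}$ everywhere on $U$. The area formula then finishes the proof.

\medskip\noindent\textbf{Step 2: Freezing the critical values.}
Fix $y\in U$. A dot denotes the derivative in a direction $\dot y\in\bbR^{2N}$. Put $\phi=A/B$, and let $\Sigma$ consist of the $z_i$ and the zeros of $W$ in $\bbD_1$. Each $p\in\Sigma$ moves analytically with $y$. So does the value $v_p=\phi(p)\in\bbC\cup\{\infty\}$, since the orders of $A$ and $B$ at $p$ are constant.

Call $p\in\Sigma$ ordinary if it is one of the $z_i$ and is not a common zero of $A$ and $B$. By Lemma~\ref{lem:order}, the value $v_p$ at an ordinary point stays on the circle $\bbR\cup\{\infty\}$, so $\dot v_p=0$ is at most one real condition on $\dot y$. By the same lemma, at most $m-nN$ points of $\Sigma$ are not ordinary. Hence the conditions $\dot v_p=0$, $p\in\Sigma$, define a subspace $T_0$ with
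\[
\dim T_0\ge2N-N-2(m-nN)\ge2\eps N.
\]
For $\dot y\in T_0$, consider the rational function
\[
X=-\frac{\dot\phi}{\phi'}=\frac{A\dot B-\dot AB}{W}.
\]
We claim that $X$ is holomorphic in $\bbD_1$ and that $X(z_i)=\dot z_i$. Let $p\in\Sigma$. Replacing $\phi$ by $1/\phi$ does not change $X$, so we may assume that $v_p\ne\infty$. Locally $\phi(z)=v_p+(z-p)^kg(z)$, where $k\ge1$ is constant and $g$ is nonvanishing and analytic in $(y,z)$. Since $\dot v_p=0$,
\[
X=\frac{k\dot p\,g-(z-p)\dot g}{kg+(z-p)g'}.
\]
This is holomorphic at $p$ with value $\dot p$, which proves the claim.

\medskip\noindent\textbf{Step 3: An estimate on a circle.}
Since $\phi'=W/B^2$, the function $\phi''/\phi'$ is a sum of $O(N)$ terms $\pm1/(z-\zeta)$. Its modulus therefore has area integral $O(N)$ over $\bbD_1$. We can thus choose $\rho\in[1-\eps/2,1-\eps/4]$ such that the circle $|z|=\rho$ has distance at least $N^{-2}$ from the zeros of $WB$, and $\int|\phi''/\phi'|\,|\mathrm dz|=O(N)$ on this circle. Divide the circle into $\lceil\sqrt N\rceil$ arcs, on each of which this integral is $O(\sqrt N)$.

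Let $T_1\subset T_0$ be defined by the following conditions: $\dot c_W=\dot c_B=0$; $X$ vanishes at the endpoints of the arcs; and $X$ vanishes at $0$ to order at least $\lfloor\eps N/4\rfloor$. Then $\dim T_1\ge\eps N$ for large $N$. For $\dot y\in T_1$, the product formulas give
\[
|\dot\phi'/\phi'|=|\dot W/W-2\dot B/B|\le CN^3|\dot s|\qquad(|z|=\rho).
\]
On each arc, $\dot\phi$ vanishes at an endpoint and $|\phi'|$ varies by a factor $e^{O(\sqrt N)}$. Integrating $\dot\phi'$ along the arc, we get $|X|\le e^{O(\sqrt N)}|\dot s|$ on the circle. The Schwarz lemma now gives
\[
|\dot z_i|=|X(z_i)|\le\Bigl(\frac{1-\eps}{1-\eps/2}\Bigr)^{\lfloor\eps N/4\rfloor}e^{O(\sqrt N)}|\dot s|.
\]
Hence $|\dot s|\ge e^{c_1N}|\dot y|$ on $T_1$ for some $c_1>0$. So at least $\eps N$ singular values of $\mathrm ds$ are at least $e^{c_1N}$. All the others are at least $1$, because $\pr\circ s=\mathrm{id}$. The Jacobian is therefore at least $e^{c_1\eps N^2}$.
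\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Choose $D<D^-(\Lambda)$ and $0<\eps<1/2$ such that
\begin{equation}\label{eq:theta}
\theta(1-\eps^2)>2,\qquad\text{where }\theta=(n+\tfrac12-\eps)(1-\eps)^2D.
\end{equation}
For $r\in\mathbb N$, let $\Lambda_r=\Lambda\cap\bbD_{(1-\eps)r-1}$ and $N_r=\#\Lambda_r$. For large $r$ we have $\pi D(1-\eps)^2r^2\le N_r\le Cr^2$. The random vector $(z_\lambda/r)_{\lambda\in\Lambda_r}$ has probability density at most $\prod(r/\delta_\lambda)^2=e^{o(N_r^2)}$. By Proposition~\ref{prop:finite} and the Borel--Cantelli lemma, the following holds almost surely.
\begin{quote}
$(*)$ For each $d_0$ and all large $r$, if a pair of polynomials of degree at most $d_0N_r$ is aligned at $z_\lambda$ for all $\lambda\in\Lambda_r$, then its Wronskian is zero or has at least $\theta\pi r^2$ zeros in $\bbD_r$.
\end{quote}

Assume $(*)$, and suppose that phase retrieval fails. Take $(A,B)$ from Lemma~\ref{lem:criterion}. If $W\equiv0$, then $A=cB$ with $c\notin\bbR$ and $B\not\equiv0$. This forces $j_{z_\lambda}B=0$ for all $\lambda$, and we replace the pair by $(zB,B)$. In either case we have an aligned pair with
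\[
W\not\equiv0,\qquad|A(z)|+|B(z)|\le C(1+|z|)e^{\pi|z|^2/2}.
\]

For large $R$, let $A_R,B_R$ be the Hermite interpolation polynomials of $A,B$ at the following nodes. Take the points $z_\lambda\in\bbD_R$ with multiplicity $n+1$, and add the origin so that the total multiplicity is $d=\lceil C_0R^2\rceil$. Hermite's remainder formula on the circle $|\zeta|=9R$ gives
\[
|A(z)-A_R(z)|\le\tfrac97\bigl(\tfrac38\bigr)^d\max_{|\zeta|=9R}|A(\zeta)|\le e^{-R^2}\qquad(|z|\le2R),
\]
provided that the constant $C_0$ is large. The same holds for $B$. Hence the Wronskians $W_R$ of $(A_R,B_R)$ converge to $W$ locally uniformly. By Cauchy's estimate, $\log|W_R|\le\pi R^2+O(R)$ on $|z|=R$.

Let $n_R(r)$ count the zeros of $W_R$ in $\bbD_r$. Fix a circle $|z|=\rho$ on which $W$ has no zeros. Jensen's formula gives
\[
\int_\rho^R\frac{n_R(r)}r\rmd r\le\pi R^2+O(R).
\]
On the other hand, $(*)$ applies to $(A_R,B_R)$ for all integers $r\in[\eps R,R]$, with $d_0$ independent of $R$. So the integral is at least $\frac12\theta(1-\eps^2)\pi R^2-O(R)$. This contradicts \eqref{eq:theta} as $R\to\infty$.
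\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $K_j$ be the set of pairs in the closed unit ball of $\Fock_\pi$ whose vectors of Taylor coefficients of order at most $j$ span a real parallelogram of area at least $1/j$. The sets $K_j$ increase and are compact for locally uniform convergence. Every pair independent over $\bbR$ has a positive multiple in some $K_j$.

Put $R_0=1$. Given $R_{j-1}$, take a square lattice of density $D_n+1/j$ and delete its points in $\bbD_{R_{j-1}+1}$. By Theorem~\ref{thm:random}, moving the remaining points by less than $1/10$ produces a set $\Lambda_j$ that does phase retrieval. Alignment at a point is a closed condition. By compactness, there is $R_j\ge2R_{j-1}$ such that no pair in $K_j$ is aligned on $\Lambda_j\cap\bbD_{R_j}$.

By Lemma~\ref{lem:criterion}, the set $\Lambda=\bigcup_j(\Lambda_j\cap\bbD_{R_j})$ does phase retrieval. It is separated. The circles $|z|=R_j$ have total length $O(r)$ in any square of side $r$, and the densities of the lattices tend to $D_n$. Hence $D(\Lambda)=D_n$.
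\end{proof}

\section{Optimality among separated sets}\label{sec:sharp}

In this section $n\ge1$. A \emph{cell} is a half-open unit square of the grid $\bbZ^2$. The counterexamples come from the following proposition.

\begin{proposition}\label{prop:mero}
Let $\Lambda$ be separated, with exactly $2q$ points in each cell, and let $\eps>0$. There are a nonconstant meromorphic function $\phi$ with polar multiset $\mathcal Z$ and a subset $\Lambda'\subset\Lambda$ such that:
\begin{enumerate}
\item[(i)] $\phi(\lambda)\in\bbR$ and $\phi'(\lambda)=\dots=\phi^{(n)}(\lambda)=0$ for all $\lambda\in\Lambda\setminus\Lambda'$;
\item[(ii)] $D^+(\mathcal Z)\le nq+\frac12(q+1)+O(\eps)$ and $D^+(\Lambda')=O(\eps)$, with implied constants depending only on $n$ and $q$;
\item[(iii)] $\phi$ is bounded on $\{z:\dist(z,\mathcal Z)\ge\delta\}$ for every $\delta>0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii), assuming Proposition~\ref{prop:mero}]
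Let $D^+(\Lambda)<D<D_n$ and $\ell=\sqrt{2q/D}$. For large $q$, each cell contains at most $2q$ points of $\Lambda/\ell$. By adding points we may assume that it contains exactly $2q$, and that the set is still separated. Apply the proposition to $\Lambda/\ell$ and scale back. The multiset formed by $\mathcal Z$ and $n+1$ copies of $\Lambda'$ has upper density at most
\[
\frac{nq+\frac12(q+1)+O(\eps)}{\ell^2}=\frac D{D_n}+\frac D{4q}+O(\eps).
\]
This is less than $1$ if $q$ is large and $\eps$ is then chosen small. Let $B$ be given by Lemma~\ref{lem:zeros} for this multiset, and put $A=\phi B$. Then $A$ is entire.

Discs of radius $3$ contain a bounded number of poles. So every $z$ is the center of a circle, of radius between $1$ and $2$, whose distance from $\mathcal Z$ is bounded below. By (iii) and the maximum principle, $|A(z)|\le Ce^{\alpha(|z|+2)^2/2}$ with $\alpha<\pi$. Thus $A,B\in\Fock_\pi$. They are independent, since $\phi$ is not constant. Finally, $j_\lambda A=\phi(\lambda)j_\lambda B$ on $\Lambda\setminus\Lambda'$, and $j_\lambda B=0$ on $\Lambda'$. Lemma~\ref{lem:criterion} applies.
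\end{proof}

We outline the construction before giving the details. Locally, $\phi$ contains a factor $e^{az}$ with $|a|$ large. Placing $n$ zeros or $n$ poles within distance $O(1/|a|)$ of $\lambda$ then cancels $n$ derivatives at $\lambda$. Making the values real is, to leading order, a linear problem, which needs one more zero or pole for every two points. The direction of $a$ serves to make this linear problem nondegenerate.

\subsection{The linear problem}
Label the points $\lambda$ of $\Lambda$ in each cell bijectively by pairs
\[
(s_\lambda,i_\lambda)\in\{\pm1\}\times\{1,\dots,q\}.
\]
Choose a set $V$, disjoint from $\Lambda$ and with $q+1$ points in each cell, such that $\Lambda\cup V$ is separated. For a large integer $L$, a \emph{block} is a square $Q$ of the grid $L\bbZ^2$. Put $k=(q+1)L^2$ and
\[
f_c(z)=\sum_{v\in V\cap Q}\frac{c_v}{z-v},\qquad c\in\bbC^{k}.
\]
Given $\omega\in\bbT^{\Lambda\cap Q}$ and $t\in\bbR$, set $u_\lambda=\omega_\lambda e^{is_\lambda t}$. For $1\le j\le q$, let $M_j$ be the real $2k\times2k$ matrix whose rows are the following functionals of $c$:
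\begin{align*}
&\im\bigl(u_\lambda f_c(\lambda)\bigr),&&\lambda\in\Lambda\cap Q&&\text{(first rows)},\\
&\im\bigl(\omega_\lambda e^{-is_\lambda t}f_c(\lambda)\bigr),&&\lambda\in\Lambda\cap Q,\ i_\lambda=j&&\text{(second rows)}.
\end{align*}
The second rows will keep our solutions away from zero. Define the continuous function
\[
\Theta_Q(\omega,t)=\sum_{j=1}^q\min\bigl(1,\ e^{-L^{5/2}}/|\det M_j|\bigr).
\]

\begin{lemma}\label{lem:block}
\begin{enumerate}
\item[(i)] As $L\to\infty$, $\int_0^{2\pi}\Theta_Q(\omega,t)\rmd t\to0$ uniformly in $Q$ and $\omega$.
\item[(ii)] Suppose that $L$ is large and $\Theta_Q(\omega,t)<1$. Then there are a set $\Lambda_Q$, containing all but $O(L^{3/2})$ points of $\Lambda\cap Q$, and an affine map $y\mapsto c(y)$ on $[-e^{-2L},e^{-2L}]^{\Lambda_Q}$ with the following properties. We have $|c(y)|\le e^L$, and the numbers $\Psi_\lambda=1+f_{c(y)}(\lambda)$ satisfy
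\[
\im(u_\lambda\Psi_\lambda)=y_\lambda,\qquad\tfrac12\le|\Psi_\lambda|\le e^{2L}\qquad(\lambda\in\Lambda_Q).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use a subharmonicity argument of the kind due to Herman \cite{Her}. Each cell supplies $q+1$ rows of $M_j$ with the factor $w=e^{it}$ and $q+1$ rows with the factor $w^{-1}$. In the variables $(c,\bar c)$,
\[
|\det M_j|=2^{-k}\left|\det\begin{pmatrix}wU_+&-w^{-1}\overline{U_+}\\ w^{-1}U_-&-w\overline{U_-}\end{pmatrix}\right|,
\]
where $U_\pm$ are $k\times k$ matrices with entries $\omega_\lambda/(\lambda-v)$. The last determinant is a Laurent polynomial in $w$ with leading coefficient $\pm\det U_+\overline{\det U_-}$. By Jensen's formula, the mean of $\log|\det M_j|$ over $t$ is at least $\log|\det U_+\det U_-|-k\log2$.

Enumerate the points $x_l$ and $v_l$ that index the rows and columns of $U_\pm$ so that $x_l$ and $v_l$ lie in the same cell. Cauchy's determinant formula gives
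\[
|\det U_\pm|=\prod_l\frac1{|x_l-v_l|}\prod_{l<m}\left|1-\frac{(x_l-v_l)(x_m-v_m)}{(x_l-v_m)(x_m-v_l)}\right|.
\]
Each factor of the second product equals $|x_l-x_m||v_l-v_m|/(|x_l-v_m||x_m-v_l|)$, so it is bounded below by separation. It is also $1+O(|x_l-x_m|^{-2})$. Hence the mean of $\log|\det M_j|$ is at least $-CL^2\log L$.

The rows of $M_j$ have norm $O(L)$, so $\log|\det M_j|\le CL^2\log L$ for every $t$. By Markov's inequality, $\log|\det M_j|\ge-\frac12L^{5/2}$ outside a set of $t$ of measure $O(L^{-1/2}\log L)$. This proves (i).

(ii) For each $j$, delete rows of $M_j$ one at a time, as long as some row is at distance less than $e^{-L/2}$ from the span of the other remaining rows. If $r$ rows are deleted, then
\[
e^{-L^{5/2}}\le|\det M_j|\le e^{-rL/2}(CL)^{2k},
\]
so $r=O(L^{3/2})$. The remaining rows have a dual system of vectors of norm at most $e^{L/2}$.

Let $\Lambda_Q$ consist of the points for which no row was deleted from any $M_j$. For $\lambda\in\Lambda_Q$, let $e_\lambda$ and $e'_\lambda$ be the vectors dual to the first and second rows at $\lambda$ in $M_{i_\lambda}$. Put
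\[
c(y)=\sum_{\lambda\in\Lambda_Q}\bigl((y_\lambda-\im u_\lambda)e_\lambda+\xi_\lambda e'_\lambda\bigr),\qquad\xi_\lambda\in[-L^3,L^3].
\]
Then $\im(u_\lambda\Psi_\lambda)=y_\lambda$, and the upper bounds hold for large $L$.

Choose the $\xi_\lambda$ independently and uniformly. Since $|f_{e'_\lambda}(\lambda)|\ge1$, the probability that $|1+f_{c(0)}(\lambda)|<1$ is at most $L^{-3}$. There are at most $2qL^2$ points $\lambda$, so some choice avoids all these events. Finally, $|f_{c(y)}(\lambda)-f_{c(0)}(\lambda)|\le CL^3e^{-3L/2}\le\frac12$.
\end{proof}

\subsection{Construction of the meromorphic function}

\begin{proof}[Proof of Proposition~\ref{prop:mero}]
We may assume that $\eps$ is small. We first fix $L$ large, and then take $R\in2L\mathbb N$ large in terms of $L$. The symbol $o(1)$ refers to $R\to\infty$ with $L$ fixed. All estimates are uniform in the position of the squares involved.

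\medskip\noindent\textbf{Step 1: A rational background.}
A \emph{superblock} is a square $S$ of the grid $R\bbZ^2$. Let $z_Q$ and $z_S$ denote centers. Give the blocks signs $\kappa_Q=\pm1$ in a checkerboard pattern, and put
\[
G_S(z)=\prod_{\lambda\in\Lambda\cap S}(z-\lambda)^{ns_\lambda}\prod_{Q\subset S}\ \prod_{v\in V\cap Q}(z-v)^{\kappa_Q}.
\]
Let $G_\lambda$ be the value of $(z-\lambda)^{-ns_\lambda}G_S(z)$ at $\lambda$. The zeros and poles of $G_S$ can be paired at distance at most $3L$. A pair at distance $r$ from $z$ contributes $O(1/r)$ to $\log|G_S(z)|$ and $O(1/r^2)$ to the logarithmic derivative. Summing, with constants that depend on $L$, we obtain
\begin{equation}\label{eq:G}
\begin{gathered}
\log|G_\lambda|=O(R),\qquad\log|G_S(z)|=O(R)\quad\text{if }\dist(z,S)\ge1,\\
G_S(z)=G_\lambda(z-\lambda)^{ns_\lambda}\bigl(1+O(|z-\lambda|\log R)\bigr)\quad\text{if }|z-\lambda|\le R^{-1/9}.
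\end{gathered}
\end{equation}

\medskip\noindent\textbf{Step 2: Choice of the exponential.}
For $a\ne0$ and $\lambda\in\Lambda\cap Q$, where $Q\subset S$, put
\[
C_\lambda=G_\lambda e^{a(\lambda-z_S)}a^{-ns_\lambda}.
\]
Let $\omega_\lambda\in\bbT$ be the phase of $(G_\lambda e^{a(\lambda-z_S)})^{\kappa_Q}$, and let $t=-n\kappa_Q\arg a$. Then $u_\lambda=\omega_\lambda e^{is_\lambda t}$ is the phase of $C_\lambda^{\kappa_Q}$. Call $Q$ \emph{good} if $\Theta_Q(\omega,t)<1$.

Choose $a$ at random, with $\arg a$ uniform and, independently, $\log|a|$ uniform in $[\frac18\log R,\frac14\log R]$. A monomial $e^{ijt}\prod\omega_\lambda^{m_\lambda}$ is a unimodular multiple of $e^{i\im(a\xi)}e^{\pm ijn\arg a}$ for some $\xi\in\bbC$. If $j\ne0$, its expectation has modulus at most
\[
\frac8{\log R}\int_0^\infty|J_{jn}(x)|\,\frac{\mathrm dx}x=o(1),
\]
uniformly in $\xi$. Here $J_{jn}$ is the Bessel function, and the integral converges because $jn\ne0$.

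For fixed $L$, the functions $\Theta_Q$ are uniformly bounded and uniformly Lipschitz. They are therefore approximated, uniformly in $Q$, by their Fej\'er means of a fixed order. Discarding the terms with $j\ne0$ and using Lemma~\ref{lem:block}(i), we obtain
\[
\mathbb E\,\Theta_Q\le\sup_\omega\frac1{2\pi}\int_0^{2\pi}\Theta_Q(\omega,t)\rmd t+o(1)\le\eps.
\]
So for each $S$ we can fix $a=a_S$, with $R^{1/8}\le|a|\le R^{1/4}$, such that the proportion of blocks in $S$ that are not good is at most $\eps$.

Let $T_S$ be the Taylor polynomial of $e^{a(z-z_S)}$ at $z_S$ of degree $\lfloor R^{4/3}\rfloor$. Then
\begin{equation}\label{eq:T}
T_S(z)=e^{a(z-z_S)}(1+o(1))\ \text{ on }S,\qquad
|T_S(z)|\le e^{R^{5/4}}\Bigl(1+\frac{|z-z_S|}R\Bigr)^{R^{4/3}}\ \text{ on }\bbC.
\end{equation}

\medskip\noindent\textbf{Step 3: A family of candidates.}
The \emph{core} of a square is the concentric closed square with side multiplied by $1-\eps$. By Hilbert's lemniscate theorem \cite[Theorem~5.5.8]{Ran}, some polynomial has modulus less than $1$ on the core of $(-\frac12,\frac12)^2$ and greater than $1$ outside this open square. A high power $h$ of it satisfies $|h|\le\frac12$ on the core and $|h(z)|\ge2(1+|z|)$ outside the square. The polynomial $h$ depends only on $\eps$. Define the rational cutoffs
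\[
\chi_Q(z)=\Bigl(1+h\bigl(\tfrac{z-z_Q}L\bigr)^{\lfloor\eps L^2/\deg h\rfloor}\Bigr)^{-1},\qquad
\chi_S(z)=\Bigl(1+h\bigl(\tfrac{z-z_S}R\bigr)^{\lfloor R^{3/2}\rfloor}\Bigr)^{-1}.
\]
Their poles lie in $Q$ and $S$, respectively. On the respective cores, $\chi_Q=1+O(e^{-c_0L^2})$ and $\chi_S=1+o(1)$. Here and below $c_0>0$ is independent of $L$ and $R$.

Call $\lambda$ \emph{active} if $\lambda\in\Lambda_Q$ for a good block $Q\subset S$ and $\bbD_1(\lambda)$ lies in the cores of both $Q$ and $S$. Let $\Lambda'$ be the set of all other points of $\Lambda$. Each superblock contains $O(\eps R^2)$ of them, so $D^+(\Lambda')=O(\eps)$.

Put $b_\lambda^0=(-s_\lambda)^nn!$, and define the polynomial $p^0_\lambda$ of degree less than $n$ by
\[
w^n+p_\lambda^0(w)=b_\lambda^0\sum_{j=0}^n\frac{(-s_\lambda w)^j}{j!}.
\]
At each active point we have two unknowns. The first is a real number $y_\lambda$ with $|y_\lambda|\le e^{-2L}$. The second is a polynomial $p_\lambda$ of degree less than $n$, whose coefficients are within $1$ of those of $p^0_\lambda$. With the product topology, the unknowns range over a compact convex set $\mathcal K$.

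In a good block take $c=c(y)$ from Lemma~\ref{lem:block}, with $y_\lambda=0$ at inactive points. In the other blocks take $c=0$. Define
\begin{gather*}
\psi_Q=1+\chi_Qf_c,\qquad
g_{Q,\pm1}=1+\chi_Q\sum_{\substack{\lambda\in Q\text{ active}\\ s_\lambda=\pm1}}\frac{p_\lambda(a(z-\lambda))}{(a(z-\lambda))^n},\\
\phi_S=T_SG_S\prod_{Q\subset S}\psi_Q^{\kappa_Q}\,\frac{g_{Q,1}}{g_{Q,-1}},\qquad
\phi=\sum_S\chi_S\phi_S.
\end{gather*}
The growth of $h$ and the bound $|c|\le e^L$ give
\begin{equation}\label{eq:tailQ}
|\psi_Q-1|+|g_{Q,\pm1}-1|\le e^{-c_0L^2}\Bigl(1+\frac{|z-z_Q|}L\Bigr)^{-3}\qquad\text{if }\dist(z,Q)\ge1.
\end{equation}
Combining this with \eqref{eq:G} and \eqref{eq:T}, we get
\begin{equation}\label{eq:tailS}
|\chi_S\phi_S|\le e^{-c_0R^{3/2}}\Bigl(1+\frac{|z-z_S|}R\Bigr)^{-3}\qquad\text{if }\dist(z,S)\ge1.
\end{equation}
So the series defines a meromorphic function. Its tails converge locally uniformly in $z$ and uniformly on $\mathcal K$.

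\medskip\noindent\textbf{Step 4: The poles.}
The factors of $\phi_S$ attached to a block $Q$ are
\[
\Bigl(\psi_Q\prod_{v\in V\cap Q}(z-v)\Bigr)^{\kappa_Q}
\quad\text{and}\quad
\Bigl(g_{Q,s}\prod_{\lambda\in\Lambda\cap Q,\ s_\lambda=s}(z-\lambda)^n\Bigr)^{s},\quad s=\pm1.
\]
Each function in parentheses has at most $\eps L^2$ finite poles, all coming from $\chi_Q$. Their orders at infinity are $(q+1)L^2$ and $nqL^2$, respectively. Thus $Q$ contributes at most $(nq+3\eps)L^2$ poles, and a further $(q+1)L^2$ if $\kappa_Q=-1$. The factor $\chi_S$ contributes $o(R^2)$ poles. By \eqref{eq:tailS}, all poles of $\chi_S\phi_S$ lie within distance $1$ of $S$. Half of the blocks have $\kappa_Q=-1$, so (ii) follows.

For (iii), fix $S$. On the $2$-neighborhood $S^*$ of $S$, only a bounded number of terms $\chi_{S'}\phi_{S'}$ are not controlled by \eqref{eq:tailS}. Multiply each such term by $\prod(z-\zeta)$, taken over its poles $\zeta$, and apply the maximum principle on the $2$-neighborhood of $S'$. This gives a bound on $S^*$ for $\phi$ times a monic polynomial of bounded degree, with all zeros at bounded distance from $S$. Both bounds are independent of $S$. Divide out the factors $z-\zeta$ that do not correspond to poles of $\phi$. By the maximum principle, applied on circles that avoid these points, the quotient is still uniformly bounded on $S$. This proves (iii).

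\medskip\noindent\textbf{Step 5: A fixed point.}
Let $\lambda\in Q\subset S$ be active. Write $s=s_\lambda$, $\kappa=\kappa_Q$ and $z=\lambda+w/a$, where $|w|\le4$. By \eqref{eq:G}, \eqref{eq:T} and Lemma~\ref{lem:block},
\begin{align*}
T_SG_S&=C_\lambda e^ww^{ns}(1+o(1)),\\
\psi_Q&=\Psi_\lambda\bigl(1+O(e^{-c_0L^2})+o(1)\bigr),\\
w^ng_{Q,s}&=w^n+p_\lambda(w)+O(e^{-c_0L^2})+o(1).
\end{align*}
In the last line, the terms from the other points of $Q$ are $o(1)$ because $|a|\to\infty$. For the same reason, and by \eqref{eq:tailQ}, the product of all the remaining factors of $\chi_S\phi_S$ is $1+O(e^{-c_0L^2})+o(1)$. By \eqref{eq:tailS}, the other superblocks add $O(e^{-c_0R^{3/2}})$ to $\phi$. This is negligible, since $|C_\lambda\Psi_\lambda^\kappa|^{\pm1}\le e^{O(R^{5/4})}$. Hence, for large $L$ and then large $R$,
\begin{equation}\label{eq:local}
\phi(\lambda+w/a)^{s}=(C_\lambda\Psi_\lambda^\kappa)^{s}\bigl(e^{sw}(w^n+p_\lambda(w))+\mathcal E_\lambda(w)\bigr),\qquad|\mathcal E_\lambda(w)|\le e^{-5L}.
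\end{equation}
Here $\mathcal E_\lambda$ is holomorphic on $|w|\le4$ and depends continuously on the point of $\mathcal K$.

There are a unique number $b_\lambda$ and a unique polynomial $\tilde p_\lambda$ of degree less than $n$ such that
\[
w^n+\tilde p_\lambda(w)\equiv e^{-sw}\bigl(b_\lambda-\mathcal E_\lambda(w)\bigr)\pmod{w^{n+1}}.
\]
By Cauchy's estimates, $b_\lambda-b_\lambda^0$ and $\tilde p_\lambda-p^0_\lambda$ are $O(e^{-5L})$. Put
\[
\tilde y_\lambda=\im\Bigl(u_\lambda\Psi_\lambda\bigl(1-(b_\lambda/b^0_\lambda)^{s\kappa}\bigr)\Bigr)=O(e^{-3L}).
\]
The map $(y,p)\mapsto(\tilde y,\tilde p)$ is continuous and sends $\mathcal K$ into itself. By the Schauder--Tychonoff theorem it has a fixed point.

At this point, the last factor in \eqref{eq:local} equals $b_\lambda+O(w^{n+1})$. So the first $n$ derivatives of $\phi$ vanish at $\lambda$. Moreover, $\phi(\lambda)^\kappa$ is a real multiple of $u_\lambda\Psi_\lambda(b_\lambda/b^0_\lambda)^{s\kappa}$, whose imaginary part is $y_\lambda-\tilde y_\lambda=0$. This proves (i). Finally, that factor is within $O(e^{-5L})$ of the nonconstant function $e^{sw}(w^n+p_\lambda^0(w))$, so $\phi$ is not constant.
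\end{proof}

\begin{remark}\label{rem:zero}
The hypothesis $n\ge1$ was needed only in Step 2. For $n=0$ we can replace that step by moving the points. Take $a=R^{1/4}$ and $g_{Q,\pm1}=1$. In each block fix any $(\omega,t)$ with $\Theta_Q(\omega,t)<1$. Move each active $\lambda$ to $\lambda^*=\lambda+i\theta_\lambda/a$, where $|\theta_\lambda|\le\pi$ and $(C_\lambda e^{i\theta_\lambda})^{\kappa}$ has phase $u_\lambda$. For arbitrary points $z_\lambda$ with $|z_\lambda-\lambda^*|\le e^{-5L}/a$, formula \eqref{eq:local} gives
\[
\phi(z_\lambda)^\kappa=|C_\lambda|^\kappa u_\lambda\Psi_\lambda\bigl(1+O(e^{-5L})\bigr).
\]
Step 5, applied to $y$ alone, makes all these values real. Rescaling as before, we obtain for each $0<D<4$ a separated set of density $D$ such that all sufficiently small uniform perturbations of it fail to do phase retrieval. So the constant $D_0=4$ in Theorem~\ref{thm:random} cannot be lowered.
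\end{remark}

\section{Optimality on lattices}\label{sec:lattice}

Let $n=1$. Phase retrieval is invariant under translation of $\Lambda$, by time-frequency shifts, so we assume that $0\in\Lambda$. For a sublattice $\Gamma\subset\Lambda$, put $\beta=\pi D(\Gamma)$. We use the modified Weierstrass function $\nu(z)=\sigma_\Gamma(z)e^{\mu z^2/2}$ of \cite{GrLy}. It is odd, has simple zeros exactly on $\Gamma$, satisfies $\nu'(0)=1$, and the constant $\mu$ is chosen so that
\[
\nu(z+\gamma)=\pm e^{\beta(\bar\gamma z+|\gamma|^2/2)}\nu(z),\qquad\gamma\in\Gamma.
\]
In particular, $|\nu(z)|\le Ce^{\beta|z|^2/2}$. Suppose that a nonconstant function
\begin{equation}\label{eq:quot}
\phi(z)=Ce^{az}\prod_{j=1}^d\frac{\nu(z-u_j)}{\nu(z-v_j)}
\end{equation}
has a real value and a zero derivative at each point of $\Lambda$. If $d\,D(\Gamma)<1$, its numerator and denominator form an aligned pair in $\Fock_\pi$, and phase retrieval fails. The existence of $\phi$ is invariant under similarities of the plane. Sufficiency in Theorem~\ref{thm:lattice}(ii) is \cite[Theorem~1.1]{SZ}. It thus remains to construct $\phi$ with $([\Lambda:\Gamma],d)=(2,1)$ for part (ii), and with $([\Lambda:\Gamma],d)=(3,2)$ for part (i).

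Put $\vartheta_u(z)=e^{-\beta\bar uz}\nu(z-u)$ and $\Gamma^*=\{b:\im(b\gamma)\in\pi\bbZ\text{ for all }\gamma\in\Gamma\}$. If $b\in\Gamma^*$, then under a translation by $\gamma\in\Gamma$ the function $e^{bz}\prod_j\vartheta_{u_j}/\vartheta_{v_j}$ is multiplied by a real constant. For such functions it suffices to check the conditions at representatives of $\Lambda/\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:lattice}(ii)]
First let $\tau=\frac12+iy$ and $\Gamma=\bbZ+2iy\bbZ$. For small $u>0$, let $\Omega$ be the $\Gamma$-elliptic function with simple poles at $u$ and $\tau-u$, residues $1$ and $-1$, and $\Omega(0)=0$. Comparing poles gives $\Omega(\tau-z)=\Omega(z)$ and $\overline{\Omega(\bar z)}=\Omega(z)$. Hence $\Omega$ vanishes on $\Lambda$ and is real on $\bbR$ and on $\bbR+iy$.

The function $\phi=\exp\int_0^z\Omega$ has the form \eqref{eq:quot} and is real on $\bbR$. On $\bbR+iy$ its argument is constant modulo $\pi$, and equals
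\[
\int_0^y\re\Omega(ix)\rmd x=\frac yu+O(1)\qquad(u\to0).
\]
For a suitable $u$ this is a multiple of $\pi$. By reflection, $\phi$ is then real on $\bbR+iy\bbZ\supset\Lambda$.

For general $\tau$, take $\Gamma=2\bbZ+\tau\bbZ$ and $b=\pi(k-j\bar\tau)/\im\tau\in\Lambda^*$, where $k,j\in\bbZ$ and $|b|$ is large. Put
\[
\phi=e^{bz}\,\vartheta_{x_0/b}\big/\vartheta_{1+x_1/b}.
\]
The equations $b^{-1}\phi'/\phi=0$ at $0$ and $1$ depend smoothly on $1/b$. At $1/b=0$ they reduce to $1-1/x_0=0$ and $1+1/x_1=0$. By the implicit function theorem they have a solution $(x_0,x_1)\to(1,-1)$, continuous in $\tau$. For this solution, $\phi(1)/\phi(0)$ is a nonzero real multiple of $b^2\nu(1)^2(1+o(1))$, locally uniformly in $\tau$.

The quasi-periodicity in the period $2$ shows that $\mu-\beta$ is holomorphic in $\tau$. So $\arg\nu(1)$ is harmonic in $\tau$, and so is
\[
f_\xi(\tau)=2\arg(\xi_1-\xi_2\bar\tau)+2\arg\nu(1),\qquad\xi\in\bbR^2\setminus\{0\}.
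\]
Given $\tau_0$, there are two nonproportional vectors $\xi$ with $f_\xi(\tau_0)\in\pi\bbZ$. The difference of the two functions is not constant. Hence one of them takes values on both sides of $f_\xi(\tau_0)$ in every neighborhood of $\tau_0$. Let $(k,j)\to\infty$ in this direction $\xi$. By the intermediate value theorem, $\phi(1)/\phi(0)$ is real for some $\tau$ arbitrarily close to $\tau_0$. For such $\tau$, the function $\phi/\phi(0)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}(i)]
Let $(\omega_1,p)$ be a reduced basis of $\Lambda$, and let $\Gamma=\omega_1\bbZ+3p\bbZ$. Then $\Gamma$ is not hexagonal, so its invariant $g_2$ is nonzero. The function $Z=\nu'/\nu-\beta\bar z$ is odd and $\Gamma$-periodic. The duplication formula for the Weierstrass $\zeta$-function gives
\[
-3Z(p)=Z(2p)-2Z(p)=\frac{\wp''(p)}{2\wp'(p)}.
\]
If this were zero, then $\wp(p)=\wp(2p)=-2\wp(p)$, and $\wp''=6\wp^2-g_2/2$ would give $g_2=0$. Hence $Z(p)\ne0$.

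For $u\notin\Lambda$ and large $b\in\Gamma^*$, put
\[
\phi=e^{bz}\,\frac{\vartheta_{x_0/b}\,\vartheta_u}{\vartheta_{p+x_+/b}\,\vartheta_{-p+x_-/b}}.
\]
As above, we can choose $x_0\to1$ and $x_\pm\to-1$, continuously in $u$, so that $\phi'$ vanishes at $0$ and $\pm p$. Define
\[
f_1(u)=\arg\frac{\vartheta_u(p)}{\vartheta_u(-p)},\qquad f_2(u)=\arg\frac{\nu(p)^3\,\vartheta_u(p)}{\nu(2p)\,\vartheta_u(0)}.
\]
Then, modulo $\pi$ and locally uniformly in $u$,
\begin{equation}\label{eq:args}
\begin{aligned}
\arg\bigl(\phi(p)/\phi(-p)\bigr)&=f_1(u)+2\im(bp)+o(1),\\
\arg\bigl(\phi(p)/\phi(0)\bigr)&=f_2(u)+\im(bp)+2\arg b+o(1).
\end{aligned}
\end{equation}

Write $u=-p+re^{i\alpha}$. Both functions are smooth in $(r,\alpha)$ up to $r=0$. There we have
\[
f_1=\mathrm{const}-\alpha,\qquad\partial_\alpha f_2=0,\qquad
\partial_rf_2=\im\bigl((Z(p)-Z(2p))e^{i\alpha}\bigr)=2\im\bigl(Z(p)e^{i\alpha}\bigr).
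\]
Three values of $\alpha$ modulo $\pi$ give $f_1\in\frac\pi3\bbZ$ at $r=0$, and $\partial_rf_2$ vanishes for at most one of them. Following the level curve of $f_1$ from one of the others, we find $u_0\notin\Lambda$ with $f_1(u_0)\in\frac\pi3\bbZ$ at which $(f_1,f_2)$ is a local diffeomorphism.

The three cosets of $\Lambda^*$ in $\Gamma^*$ give all values of $2\im(bp)$ in $\frac\pi3\bbZ/\pi\bbZ$. Choose the coset for which $f_1(u_0)+2\im(bp)\in\pi\bbZ$. Let $b\to\infty$ in this coset, in a direction for which the second expression in \eqref{eq:args} at $u_0$ tends to $0$ modulo $\pi$. By Brouwer's theorem, for large $b$ both arguments vanish modulo $\pi$ at some $u$ near $u_0$. Then $\phi/\phi(0)$ has the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCE} R.~Balan, P.~Casazza and D.~Edidin, On signal reconstruction without phase, \emph{Appl. Comput. Harmon. Anal.} 20 (2006), 345--356.

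\bibitem{BL} S.~Basu and A.~Lerario, Hausdorff approximations and volume of tubes of singular algebraic sets, arXiv:2104.05053.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{CLS} T.~Chen, H.~Lu and W.~Sun, Sampling density for Gabor phase retrieval, arXiv:2511.13500.

\bibitem{CEHV} A.~Conca, D.~Edidin, M.~Hering and C.~Vinzant, An algebraic characterization of injectivity in phase retrieval, \emph{Appl. Comput. Harmon. Anal.} 38 (2015), 346--356.

\bibitem{DGLT} J.~de Dios Pont, J.~Greilhuber, L.~Liehr and M.~A.~Taylor, Phase retrieval from a uniformly discrete point set, arXiv:2609.28341.

\bibitem{Gro} K.~Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, 2001.

\bibitem{GrLy} K.~Gr\"ochenig and Y.~Lyubarskii, Gabor (super)frames with Hermite functions, \emph{Math. Ann.} 345 (2009), 267--286.

\bibitem{GL} P.~Grohs and L.~Liehr, On foundational discretization barriers in STFT phase retrieval, \emph{J. Fourier Anal. Appl.} 28 (2022), Paper No.~39.

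\bibitem{GLRmulti} P.~Grohs, L.~Liehr and M.~Rathmair, Multi-window STFT phase retrieval: lattice uniqueness, \emph{J. Funct. Anal.} 288 (2025), Paper No.~110733.

\bibitem{GLRliou} P.~Grohs, L.~Liehr and M.~Rathmair, Phase retrieval in Fock space and perturbation of Liouville sets, \emph{Rev. Mat. Iberoam.} 41 (2025), 969--1008.

\bibitem{Her} M.~Herman, Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2, \emph{Comment. Math. Helv.} 58 (1983), 453--502.

\bibitem{Ran} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{SW} K.~Seip and R.~Wallst\'en, Density theorems for sampling and interpolation in the Bargmann--Fock space II, \emph{J. Reine Angew. Math.} 429 (1992), 107--113.

\bibitem{SZ} W.~Sun and M.~Zhou, Sampling density for multi-window STFT phase retrieval, arXiv:2611.04877.

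\bibitem{YC} Y.~Yomdin and G.~Comte, \emph{Tame Geometry with Application in Smooth Analysis}, Lecture Notes in Math. 1834, Springer, 2004.

\end{thebibliography}

\end{document}
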